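\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\SC}{\textsf{SC}}
\newcommand{\RA}{\textsf{RA}}
\newcommand{\CC}{\textsf{CC}}
\newcommand{\RLX}{\textsf{RLX}}
\newcommand{\PF}{\textsf{PFReach}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\mo}{\mathsf{mo}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\org}{\mathsf{org}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\wrt}{\mathsf{wr}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\asrt}{\mathsf{assert}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1:\ }}

\title{Parameterized Reachability for Register Machines with Data
under Weak Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Register Machines with Data under Weak Memory}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study parameterized reachability for threads that generate fresh values
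from an infinite domain, compare them, and exchange them through shared
registers. Under sequential consistency this problem is undecidable, and the
known decidable cases allow just one shared or just one local register.

We show that the problem is decidable, with no bound on the number of
registers, under two standard weak memory models. Under causal consistency it
is complete for the hyper-Ackermannian class $\FF_{\omega^\omega}$. Under
coherence, the model of relaxed atomics, it is Ackermann-complete.
Release/acquire enforces causality and coherence together. We prove that the
problem is undecidable for it, and for every model between it and sequential
consistency.
\end{abstract}

\section{Introduction}

A \emph{parameterized system} runs one program on arbitrarily many threads. To
verify it, one must show that no number of threads leads to an error. For
finite-state threads this is a classical subject~\cite{GS92,AST18}. Programs,
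however, also handle unbounded data, and in particular unique identifiers,
which they create, store, pass on and compare.

Abdulla, Atig, Nair, Narayan Kumar and Saivasan~\cite{AANNS26} model such
threads as register machines that can generate fresh values. They show that
the resulting \emph{parameterized fresh reachability} problem (\PF) is
undecidable with two shared and two local registers. They recover decidability
by dropping freshness, or by allowing a single shared or a single local
register. All these results assume sequential consistency (\SC).

In this paper, we keep freshness and all the registers, and we weaken the
memory. Two guarantees are basic to weak memory models. \emph{Causality}
forbids a thread to read a value that has been overwritten in its causal past.
\emph{Coherence} requires all threads to agree on the order of the writes to
each register. Causality alone gives causal consistency
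(\CC)~\cite{BEGH17}, also called weak release/acquire~\cite{LB22}. Coherence
alone gives the relaxed atomics (\RLX) of the repaired C11
model~\cite{LVKHD17}. Release/acquire (\RA) requires the agreed order to
respect causality. We determine the status of \PF\ in all three models.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l}
\hline
Memory model & \PF, any number of registers\\
\hline
coherence (\RLX) & decidable, $\FF_\omega$-complete\\
causal consistency (\CC) & decidable, $\FF_{\omega^\omega}$-complete\\
any model between \SC\ and \RA & undecidable\\
\hline
\end{tabular}
\end{center}

The positive results allow unboundedly many threads, unboundedly many fresh
values per thread, and weak memory, all at once. To our knowledge they are the
first results of this kind. Every \SC\ execution is allowed by \CC\ and by
\RLX, so they also give two decidable sufficient conditions for safety
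under \SC.

The border has a simple explanation. Under \RA, two threads can make sure that
each holds the identifier of the other, and then they can communicate without
loss. Under \CC\ or \RLX, a thread cannot tell whether two values come from one
partner or from two copies of it. Executions can therefore be unfolded into
trees, in which two threads share at most one value. The main difficulty is to
describe the parts of such a tree by words. Under \CC, a conversation about one
value can overwrite, after an unbounded delay, writes that carry other values.
We show that a bounded number of such delayed effects per conversation is
enough.

\head{Related Work}
Over finite data, parameterized reachability for shared memory has been studied
under \SC~\cite{Hag11,EGM16}, under total store order (TSO)~\cite{AAR20} and
under \RA~\cite{KGMC22}. For anonymous threads without read-modify-write
instructions it is in {\sc Pspace} in these models. These works, like ours,
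use copies of a thread to repeat its writes.

For a fixed number of finite-state threads, reachability is decidable under
TSO~\cite{ABBM10} and \CC~\cite{LB22}. It is undecidable under
\RA~\cite{AAAK19,CP26} and under relaxed atomics~\cite{CSAP26}; the latter
contrasts with our result for \RLX. TSO with an infinite data domain is studied
in~\cite{AAFG24}, again for a fixed number of threads. Recording a snapshot of
the memory with each write, as we do in Section~\ref{sec:cc}, is an idea
from~\cite{ABBM10}.

The closest work in technique concerns broadcast networks of register
automata~\cite{DST13}. Guillou, Mascle and Waldburger~\cite{GMW24} proved
coverability $\FF_{\omega^\omega}$-complete when a message carries one value.
We take three ideas from them: unfolding a run into agents that own a value and
agents that forward it, shortening local runs (Lemma~\ref{lem:short}), and
simulating a lossy channel by a chain of agents. Their theorem does not apply
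to our setting. Their agents own a bounded number of values, and their messages
are not stored, so nothing is read late or overwritten.

\section{Notation and Model}\label{sec:model}

A \emph{program} has a finite set of shared registers, called
\emph{locations}, a finite set of local registers, and a finite set of
constants that includes $0$. It is a finite nondeterministic control-flow graph
with an initial label and a \emph{target} label. The instructions are
\[
x:=y,\qquad x:=*,\qquad x:=r,\qquad r:=y,\qquad \asrt(x=y),\qquad
\asrt(x\neq y),
\]
where $x$ is a local register, $y$ is a local register or a constant, and $r$
is a location. Values come from an infinite domain, and all registers start at
$0$. This is the language of~\cite{AANNS26}, with each shared access written as
a separate load or store. We write $\asrt(r=x)$ for a load into an auxiliary
register followed by a test.

\head{Executions}
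An \emph{execution} has finitely many threads, each of which follows a finite
path of the program. The values produced by $x:=*$ are called \emph{nonces}.
They are pairwise distinct and different from the constants. Stores are called
\emph{writes} and loads are called \emph{reads}. Each location also has an
initial write of $0$. Every read $e$ has a \emph{source} $W(e)$, which is a
write to the same location of the value that $e$ returns. For a write $e$ we
put $W(e)=e$.

A \emph{path} in an execution follows program order and edges from sources to
reads. We write $e\prec e'$, and say that $e$ \emph{happens before} $e'$, if a
nonempty path leads from $e$ to $e'$. Initial writes happen before everything
else. We always require $\prec$ to be acyclic, and $\preceq$ is its reflexive
closure. Within one thread, $<$ denotes program order.

\head{Memory models}
A \emph{modification order} $\mo$ linearly orders the writes to each location,
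with the initial write first. A pair $(e,e')$ of accesses to one location
\emph{respects} $\mo$ if $W(e)\le_{\mo}W(e')$, with strict inequality when $e'$
is a write. An execution belongs to
\begin{itemize}
\item \CC, if there is no read $e$ and write $w'$ to the same location with
$W(e)\prec w'\prec e$;
\item \RLX, if some $\mo$ is respected by all pairs in program order;
\item \RA, if some $\mo$ is respected by all pairs with $e\prec e'$;
\item \SC, if its threads can be interleaved so that the source of each read is
the latest write to its location.
\end{itemize}
We have $\SC\subseteq\RA\subseteq\CC\cap\RLX$. TSO and strong release/acquire
lie between \SC\ and \RA~\cite{LGV16}. For a set $M$ of executions, we consider
the following problem.

\smallskip\noindent
\textbf{Parameterized Fresh Reachability under $M$ ($\PF(M)$):}

\smallskip\noindent
\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{%
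Input: A program.\\
Question: Is there an execution in $M$, with any number of threads, in which
some thread reaches the target?}}

\smallskip
The classes $\FF_\omega$ (Ackermannian time) and $\FF_{\omega^\omega}$
(hyper-Ackermannian time) are those of~\cite{Sch16}. Our main result is the
following.

\begin{theorem}\label{thm:main}
$\PF(\CC)$ is $\FF_{\omega^\omega}$-complete and $\PF(\RLX)$ is
$\FF_\omega$-complete.
\end{theorem}

Sections~\ref{sec:deriv}--\ref{sec:algo} prove the upper bounds, and
Section~\ref{sec:hard} proves the lower bounds. Two of our reductions use the
following way of forcing a reader to advance.

\begin{lemma}\label{lem:progress}
In an execution of \CC, suppose that a thread reads from $w$, later writes to
$r$, and later still reads from a write $w'$ to $r$. If $w$ and $w'$ belong to
one thread, then $w<w'$.
\end{lemma}
\begin{proof}
Otherwise $w'\preceq w$. The intermediate write to $r$ then happens after $w'$
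and before the second read, which \CC\ forbids. \qed
\end{proof}

\section{Undecidability of PFReach under Release/Acquire}\label{sec:ra}

We reduce from perfect channel machines. Such a machine has finitely many rules
$(q,!a,q')$ and $(q,?a,q')$, which append $a$ to a FIFO channel or remove $a$
from its head. It is undecidable whether a state $q_{\tt fin}$ is reachable
from $q_{\tt in}$ with an empty channel~\cite{BZ83}.

We write a configuration as the channel contents followed by the state. A rule
can be applied \emph{on the fly}, with finite memory, as follows. Consume the
configuration symbol by symbol and copy its letters to the output. For $?a$,
require the first letter to be $a$ and drop it. Require the last symbol to be
$q$. Then output $a$ in the case of $!a$, and finally output $q'$.

\head{The program}
Every thread starts with $x:=*$, and we call this nonce its \emph{identifier}.
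The locations are $\mathit{hello}$, $\mathit{join}$, $\mathit{conf}$,
$\mathit{ack}$, and one location $r_a$ for each letter or state $a$. The macro
$\mathsf{clear}$ stores $0$ in $\mathit{ack}$ and in all the $r_a$. We use four
further macros.
\[
\begin{array}{l@{\quad}l}
\mathsf{attach}: & y:=\mathit{hello};\ \asrt(y\ne0);\ \mathit{join}:=x;\
  \asrt(\mathit{conf}=x);\ \asrt(\mathit{hello}=y)\\
\mathsf{serve}: & \mathit{hello}:=x;\ z:=\mathit{join};\
  \asrt(\mathit{hello}=x);\ \mathit{conf}:=z\\
\mathsf{send}(a): & r_a:=x;\ \asrt(\mathit{ack}=z);\ \mathsf{clear}\\
\mathsf{receive}(a): & \asrt(r_a=y);\ \mathsf{clear};\ \mathit{ack}:=x
\end{array}
\]
A thread chooses one of three roles. A \emph{first} thread runs
$\mathsf{serve}$ and sends $q_{\tt in}$. A \emph{middle} thread runs
$\mathsf{attach}$ and $\mathsf{serve}$, picks a rule, and applies it on the fly
using $\mathsf{receive}$ and $\mathsf{send}$. A \emph{last} thread runs
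$\mathsf{attach}$, receives some letters and then $q_{\tt fin}$, and goes to
the target. Except in $\mathit{conf}$, a thread stores only $0$ or its own
identifier.

\begin{lemma}\label{lem:link}
In an execution of \RA, let $T$ complete $\mathsf{attach}$, and let $P$ be the
thread whose identifier is in the register $y$ of $T$. Then the register $z$ of
$P$ holds the identifier of $T$. If $T$ receives a state, then it has received
exactly the sequence sent by $P$.
\end{lemma}
\begin{proof}
The thread $T$ reads its identifier from $\mathit{conf}$. It was stored there
by a thread $P'$ that had read it from $\mathit{join}$ into $z$. Let $w$ and
$w'$ be the unique writes of $P$ and $P'$ to $\mathit{hello}$. The first read
of $\mathit{hello}$ by $T$ has source $w$. It happens before the read of
$\mathit{hello}$ by $P'$, which has source $w'$. That read in turn happens
before the second read of $\mathit{hello}$ by $T$, which has source $w$. Hence
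$w\le_{\mo}w'\le_{\mo}w$, and $P=P'$.

Suppose that $T$ receives a state, which $P$ sent after $m$ letters. Before
sending it, $P$ read $m$ acknowledgements of $T$. They are distinct by
Lemma~\ref{lem:progress}. So $T$ performed at least $m$ receives before its
last one. By Lemma~\ref{lem:progress} again, the receives of $T$ read strictly
increasing sends of $P$. They therefore read all $m$ letters, in order. \qed
\end{proof}

\begin{theorem}\label{thm:ra}
If $\SC\subseteq M\subseteq\RA$, then $\PF(M)$ is undecidable.
\end{theorem}
\begin{proof}
Consider an execution of \RA. By Lemma~\ref{lem:link} and induction along
$\prec$, whenever a thread sends a state, its output is a reachable
configuration. So the target is reached only if $q_{\tt fin}$ is reachable.

Conversely, take a run of the machine with $m$ steps. Use threads
$T_0,\dots,T_{m+1}$, where $T_0$ is first, $T_{m+1}$ is last, and $T_i$ applies
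the $i$-th rule. Link $T_0$ with $T_1$, then $T_1$ with $T_2$, and so on, each
pair running without interruption. Then let $T_0$ send. Whenever $T_i$ stores a
symbol, $T_{i+1}$ receives it at once and $T_i$ completes its send. Next,
$T_{i+1}$ runs in the same manner until it needs another symbol, and control
returns to $T_i$. This execution is in \SC\ and reaches the target. \qed
\end{proof}

\section{Sessions and Derivations}\label{sec:deriv}

This section contains the part of the decidability proof that is common to \CC\
and \RLX.

\head{Proof strategy}
We cut the run of a thread into \emph{sessions}, each of which handles one
value. A session may read from the creator of its value, or from a thread that
forwards the value. A forwarder can be copied, so it suffices to justify the
first forwarded read of each kind in a session. We describe what a creator can
offer, and what a forwarder needs, by words. Two inference rules generate these
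words. Sections~\ref{sec:cc} and~\ref{sec:rlx} show that the rules are exact
for the two models, and Section~\ref{sec:algo} decides what they derive.

\subsection{Slot automata}

We first remove constants, local tests and initial writes. Let $k$ be one more
than the number of local registers. We build a finite automaton over the
\emph{operations}
\[
\new(i),\qquad \opn(i),\qquad \wrt(a,i),\qquad \rd(a,i).
\]
Here $i\in\{0,\dots,k\}$ is a \emph{slot}, and $a$ ranges over a finite set $A$
of \emph{labels}. A label is a pair $(r,c)$ or $(r,\star)$, where $r=\loc(a)$
is a location and $c$ is a constant.

A state records the control point and, for each local register, either a
constant or a slot $i\geq1$. Registers that hold the same nonce point to the
same slot. A slot $i\ge1$ is \emph{unused} if no register points to it. Tests
and local copies are silent moves. The other instructions are translated as
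follows.
\begin{itemize}
\item $x:=*$ becomes $\new(i)$, for an unused slot $i$.
\item Storing the nonce of slot $i$ in $r$ becomes $\wrt((r,\star),i)$. Storing
a constant $c$ becomes $\new(0)\,\wrt((r,c),0)$.
\item A load from $r$ guesses its result. The nonce currently held in slot $i$
gives $\rd((r,\star),i)$. Any other nonce gives $\opn(i)\,\rd((r,\star),i)$,
for an unused slot $i$. A constant $c$ gives $\opn(0)\,\rd((r,c),0)$.
\item A load may also read the initial write of $r$, by a silent move. For
\RLX, this is enabled as long as the thread has performed no $\rd$ or $\wrt$ on
$r$. For \CC, it is enabled as long as no $\wrt$ on $r$ happens before it.
\end{itemize}
To check the last condition, the automaton for \CC\ keeps the set of locations
written in its causal past. A write adds its location to this set, and carries
the set as an extra component of its label. A read adds the set found in its
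label.

A \emph{trace} is the sequence of operations of a run of the automaton that
consists of whole instructions. A \emph{session} of a trace starts with
$\new(i)$ or $\opn(i)$, and contains the later operations on slot $i$ until the
slot is next assigned in one of these two ways. The session is \emph{own} if it
starts with $\new(i)$, and \emph{borrowed} otherwise. Every borrowed session
has a read before any write. For \RLX, a session uses at most one label per
location.

An \emph{execution of the automaton} is a finite family of traces, with a value
for each session and a source of the same label for each read. Own sessions
have pairwise distinct values. The session of a read has the same value as the
session of its source, and $\prec$ is acyclic. Membership in \CC\ and \RLX\ is
defined as before. The execution is \emph{separated} if the sessions of each
thread have pairwise distinct values. It is \emph{weakly separated} if this
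holds for sessions that overlap, where a session extends from its first to its
last operation.

\begin{lemma}\label{lem:normal}
Let $M$ be \CC\ or \RLX. If the program reaches the target in $M$, then the
automaton does so by a weakly separated execution in $M$. If the automaton
reaches the target by a separated execution in $M$, then the program reaches it
in $M$.
\end{lemma}
\begin{proof}
For the first claim, make the true guess at each load, and give a dummy fresh
value to each store of a constant. A slot that is used later is still pointed
to, and a new session never takes a value that the thread currently holds. So
overlapping sessions have different values. For the second claim, take the
values of the own sessions on slots $i\ge1$ as the nonces. By separation,
different slots hold different nonces, so all tests are evaluated correctly. In
both directions, the silent loads are exactly the reads of initial writes that
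$M$ permits, and they impose no constraint on the other events. \qed
\end{proof}

In an execution of the automaton, each value $v$ belongs to exactly one own
session. We call the writes of that session the \emph{originals} of $v$. Some
original of $v$ happens before every read of $v$. To find one, go to the source
of the read. If it lies in a borrowed session, continue from the first read of
that session. This stops because $\prec$ is acyclic.

\subsection{Scripts}

Each model will supply three things: a finite alphabet $\Lambda$ of
\emph{letters}, a notion of \emph{embedding} between words, and conditions of
\emph{validity}. An embedding is a letter-preserving injection of positions.
For \CC\ it must be increasing. For \RLX\ it must be increasing on the
occurrences of each letter. We write $u\sqsubseteq u'$, and say that $u'$
\emph{dominates} $u$, if $u$ embeds in $u'$. Thus $\sqsubseteq$ is the subword
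order for \CC\ and multiset inclusion for \RLX.

A \emph{script} is a trace with the following additions.
\begin{enumerate}
\item Each write of an own session carries a letter.
\item Each borrowed session has one or more extra positions, each holding a
letter. They are inserted after its $\opn$ and before its slot is next
assigned.
\item At most one session is \emph{exported}. If that session is borrowed, then
the script ends with one of its writes, and each of its letters has a
\emph{mark}, which is a set of locations.
\end{enumerate}
The \emph{word} of a session is the sequence of its letters. The words of the
borrowed sessions that are not exported are the \emph{demands} of the script.
If a borrowed session is exported, the \emph{summary} of the script is the word
$(\lambda_1,Z_1)\cdots(\lambda_m,Z_m)\,b$. It lists the letters of that session
with their marks, followed by the label $b$ of the last write. We regard
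summaries and demands as words over disjoint alphabets.

Intuitively, a letter stands for an original of the value of the session. A
summary says that a thread with access to these originals can forward the value
in a write labelled $b$.

Let $U$ be a set of summaries. A \emph{plan over $U$} chooses, for each session
$s$ and for some labels $b$:
\begin{itemize}
\item a read $e_b$ of $s$ with label $b$;
\item a summary $\sigma_b\in U$ that ends in $b$;
\item an embedding of the letters of $\sigma_b$, ignoring marks, into the word
of $s$. If $s$ is own, the image must lie before $e_b$.
\end{itemize}
The reads of $s$ with label $b$, from $e_b$ onwards, are \emph{relayed}. All
other reads are \emph{direct}. A script is \emph{valid over $U$} if it meets
the validity conditions for some plan over $U$. For a set
$D\subseteq\Lambda^*$, it is \emph{$(U,D)$-correct} if, in addition, its
demands belong to $D$.

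Let $(U^*,D^*)$ be the least pair $(U,D)$ closed under two rules.
\begin{description}
\item[(Own)] If a $(U,D)$-correct script exports an own session with word $u$,
then every $u'\sqsubseteq u$ is in $D$.
\item[(Fwd)] If a $(U,D)$-correct script exports a borrowed session, then its
summary is in $U$.
\end{description}
The target is \emph{derivable} if some $(U^*,D^*)$-correct script reaches it
and exports nothing.

\subsection{Unfolding a derivation}\label{sec:unfold}

Suppose that the target is derivable. Then there is a finite tree of scripts,
each with a plan that makes it valid, of the following form. The root reaches
the target and exports nothing. Each demand of a node has a child, its
\emph{supplier}, which exports an own session whose word dominates the demand.
Each relayed read has a child, its \emph{forwarder}, whose summary is the
$\sigma_b$ of the plan. Different reads get different copies. We turn every
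node into a thread.

\head{Families}
Join each session to the sessions exported by its supplier and by the
forwarders of its reads. Call the resulting classes \emph{families}. The
topmost session of a family is not exported, so it is own or has a supplier.
All remaining members are exported by forwarders. Hence each family has exactly
one own session, whose thread we call its \emph{owner}.

The graph with an edge from a thread to a family for each session is a tree.
Indeed, the parent of a family is the thread of its topmost session, and the
parent of a thread is the family of its exported session. In particular, the
sessions of one thread lie in different families. We give each family a
different value.

Composing the embeddings along the tree maps each letter $\ell$ to a write
$\org(\ell)$ in the own session of its family. On each session, $\org$ is an
embedding. On own sessions it is the identity.

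\head{Schedule}
To run a thread, first run all its suppliers. Then perform its operations in
order, running the forwarder of each relayed read just before that read. If
$\ell$ is a letter of a borrowed session of $T$, then $\org(\ell)$ is performed
before the first operation of $T$. For a demand, this holds because the
supplier has run. For an exported session, it follows by induction if the
parent session is borrowed. If the parent session is own, it holds because the
image of the embedding lies before $e_b$.

\head{Sources}
The source of a relayed read is the last operation of its forwarder. In each
model, we will give every direct read a source that has the same label, lies in
the own session of its family, and is scheduled earlier. The result is then a
separated execution that reaches the target, and it has two properties.
\begin{description}
\item[(E1)] An edge between different threads joins two sessions of one family.
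It leads from the own session to a direct read, or from the last operation of a
forwarder to the read that it serves.
\item[(E2)] Let $T\ne T'$ have sessions in the family $C$. A path from $T'$ to
$T$ first enters $T$ by an edge of $C$.
\end{description}
Property (E2) holds because threads and families form a tree. It remains to
choose the sources of the direct reads and to check membership in the model.

\section{PFReach under Causal Consistency}\label{sec:cc}

A letter is now a pair $(a,V)$ with $a\in V\subseteq A$. It describes an
original with label $a$. The set $V$ lists the labels of originals that are
still readable at that write. A write with label $a$ must carry a letter of the
form $(a,V)$.

\head{Arcs}
An \emph{$r$-arc} is a pair $(c,e)$ of positions of a script. It records that a
write to $r$ may happen after $c$ and no later than $e$. A script with a plan
has the following arcs.
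\begin{itemize}
\item A write to $r$ at position $e$ gives the $r$-arc $(e-1,e)$. It is
\emph{global}.
\item Let the plan choose $e_b$ and $\sigma_b$ in a session $s$. A marked letter
$(\lambda,Z)$ of $\sigma_b$ with image $c$ gives an $r$-arc $(c,e_b)$ for each
$r\in Z$. This arc is global if $s$ is own, and \emph{local to $s$} otherwise.
\end{itemize}
A letter of $s$ at position $j$ is \emph{$r$-stale at $e$} if there is an
$r$-arc $(c,e')$, global or local to $s$, with $j\le c$ and $e'\le e$. All
earlier letters of $s$ are then $r$-stale too, at $e$ and at all later
positions. A label $a$ is \emph{visible} in $s$ at $e$ if some letter $(a,V)$
of $s$, at or before $e$, is not $\loc(a)$-stale at $e$.

\head{Validity}
The conditions for \CC\ are the following.
\begin{description}
\item[(C0)] In every session, the image of $\sigma_b$ lies before $e_b$.
\item[(C1)] If a write $e$ carries $(a,V)$, then every label of $V$ is visible
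in its session at $e$.
\item[(C2)] The label of a direct read $e$ is visible in its session at $e$. It
also belongs to the set $V$ of the last letter of that session before $e$.
\item[(C3)] If a letter of an exported borrowed session is $r$-stale at the last
position, then its mark contains $r$.
\end{description}

\begin{theorem}\label{thm:cc}
The program reaches the target in \CC\ if and only if the target is derivable
with the conditions \textup{(C0)--(C3)}.
\end{theorem}

This follows from Lemma~\ref{lem:normal} and from Lemmas~\ref{lem:cccomplete}
and~\ref{lem:ccsound} below.

\begin{lemma}\label{lem:cccomplete}
If an execution of the automaton in \CC\ reaches the target, then the target is
derivable.
\end{lemma}
\begin{proof}
We annotate the traces of the execution. For a value $v$, let
$p_1<p_2<\cdots$ be its originals. Let $\lambda_j=(a_j,V_j)$, where $a_j$ is
the label of $p_j$. The set $V_j$ consists of the labels $a_i$, $i\le j$, such
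that no write $w'$ to $\loc(a_i)$ satisfies $p_i\prec w'\preceq p_j$. The write
$p_j$ carries $\lambda_j$. In a borrowed session of value $v$, insert
immediately before each read $e$, in order, those $\lambda_j$ with $p_j\prec e$
that are not yet present. We say that $\lambda_j$ \emph{stands for} $p_j$. In
every session of value $v$, the letters before a read $e$ are now
$\lambda_1\cdots\lambda_t$, where $p_t$ is the last original that happens
before $e$.

For an operation $f$, let $S_f$ be the annotated trace of its thread up to $f$.
Suppose that $f$ is a write in a borrowed session. Export that session, and
give $\lambda_j$ the mark
\[
\{r \mid p_j\prec w'\preceq f \text{ for some write $w'$ to $r$}\}.
\]
Let $\sigma_f$ be the resulting summary.

We use the following plan. In a session $s$, let $e_b$ be the first read with
label $b$ whose source $f$ lies in a borrowed session, if there is one. Put
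$\sigma_b=\sigma_f$, and embed each $\lambda_j$ as $\lambda_j$. Since
$f\prec e_b$, the image lies before $e_b$, which is (C0). The source of every
direct read is an original. We claim:
\begin{quote}
$(*)$ If a letter that stands for $p$ is $r$-stale at an operation $e$, then
$p\prec w'\preceq e$ for some write $w'$ to $r$.
\end{quote}
Note first that a letter at or before an operation $c$ stands for a write
$p\preceq c$. This is because inserted letters immediately precede their read.
For the arc of a write $w'$, the position before $w'$ is an operation, so
$p\prec w'$ and $(*)$ holds. Now take an arc $(c,e_b)$, where $c$ holds a letter
that stands for $p_i$. By the definition of marks,
$p_i\prec w'\preceq f\prec e_b$ for some write $w'$ to $r$. If the arc is
global, then $c$ is the operation $p_i$, so $p\preceq p_i$. If it is local,
then $p$ is an original of the same value, at or before $p_i$. In both cases
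$(*)$ follows.

Conditions (C1) and (C3) follow from $(*)$ and the definitions of $V_j$ and of
the marks. For (C2), let a direct read $e$ have source $p_i$, and let
$\lambda_t$ be the last letter before it. No write $w'$ to its location
satisfies $p_i\prec w'\prec e$. So $\lambda_i$ is not stale at $e$ for that
location, by $(*)$. Moreover $a_i\in V_t$, because $p_t\prec e$.

Finally, we show by induction along $\prec$ that each $S_e$ is
$(U^*,D^*)$-correct, whichever session it exports. Its plan uses summaries
$\sigma_f$ with $f\prec e$, and these are in $U^*$ by (Fwd). Each demand is a
word $\lambda_1\cdots\lambda_t$ with $p_t\prec e$, and it is in $D^*$ by (Own)
applied to $S_{p_t}$. The same argument applies to the whole trace of the
thread that reaches the target. \qed
\end{proof}

For the converse, we complete the unfolding of Section~\ref{sec:unfold}. Let
$e$ be a direct read with label $a$. Let $p$ be the last letter of its session
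before $e$, and put $z=\org(p)$. By (C2) and (C1), the label $a$ is visible at
$z$ in the own session of the family. As the source of $e$, choose the last
write $w\le z$ of that session with label $a$. Then
\begin{equation}\label{eq:source}
w \text{ is not $\loc(a)$-stale at } z.
\end{equation}
This source is scheduled before $e$. The next lemma shows that the arcs account
for all the overwriting in the resulting execution.

\begin{lemma}\label{lem:paths}
Consider a path from an operation $c$ to an operation $e$ of a thread $T$.
\begin{enumerate}
\item[(a)] Suppose that $c$ is in $T$, and that the path contains a write to
$r$ other than $c$. Then $T$ has a global $r$-arc $(c',e')$ with $c\le c'$ and
$e'\le e$.
\item[(b)] Let $s$ be a borrowed session of $T$, and let $O$ be the owner of its
family. Suppose that $c$ is the only operation of $O$ on the path. Then $s$ has
a letter $\ell$ before $e$ with $\org(\ell)\ge c$. If the path contains a write
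to $r$ other than $c$, then $\ell$ can be chosen $r$-stale at $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both claims by induction on the length of the path. By acyclicity, a
path visits the operations of each thread in program order. Let $w'$ be the
write to $r$, when there is one.

(a) If $w'$ is in $T$, take its arc. Otherwise, let $c_1$ be the last operation
of $T$ before $w'$ on the path, and let $e_1$ be the first one after $w'$. The
path leaves $T$ at $c_1$ by an edge of some family $C$. By (E2), it returns at
$e_1$ by an edge of $C$. As $c_1<e_1$, the operation $c_1$ is not the last one
of $T$. So by (E1), $T$ is the owner of $C$, and $e_1$ is a relayed read.

Let $f$ be the last operation of its forwarder. Apply (b) to the part of the
path from $c_1$ to $f$, which contains $w'$. We get a letter $\ell$ of the
session exported by the forwarder that is $r$-stale at $f$ and satisfies
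$\org(\ell)\ge c_1$. By (C3), its mark contains $r$. Hence $T$ has the global
$r$-arc $(\org(\ell),e_b)$, where $e_b\le e_1\le e$.

(b) Let $e_1$ be the first operation of $T$ on the path. By (E2), it is a read
of $s$. If it is direct, then the path enters it from $O$, so its source is
$c$. In this case, take as $\ell$ the last letter of $s$ before $e_1$.

If $e_1$ is relayed, let $f$ be the last operation of its forwarder, and apply
(b) to the part of the path from $c$ to $f$. This gives a letter $\ell'$ of the
forwarder with $\org(\ell')\ge c$. Let $\ell$ be its image in $s$, which lies
before $e_1$ by (C0). If $w'$ lies on this part of the path, choose $\ell'$ to
be $r$-stale at $f$. By (C3), there is then a local $r$-arc $(\ell,e_b)$, and
$\ell$ is $r$-stale at $e$.

In the remaining case, $w'$ comes after $e_1$ on the path. Claim (a), applied
from $e_1$ to $e$, gives a global $r$-arc that starts at or after $e_1$. So
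$\ell$ is again $r$-stale at $e$. \qed
\end{proof}

\begin{lemma}\label{lem:ccsound}
If the target is derivable, then the automaton reaches it by a separated
execution in \CC.
\end{lemma}
\begin{proof}
Take the execution constructed above. Suppose that a read $e$ of location $r$
has source $w$, and that some path from $w$ to $e$ passes through another write
$w'$ to $r$. If $e$ is relayed, then $e$ is the only immediate successor of
$w$. This gives $e\preceq w'\prec e$, which is impossible.

So $e$ is direct. Let $s$ be its session, $a$ its label, and $O$ the owner of
the family. Let $p$ and $z$ be as in the choice of $w$. By (C2), $s$ has a
letter $j\le p$ with label $a$ that is not $r$-stale at $e$. The choice of $w$
gives $\org(j)\le w$.

If $s$ is own, then Lemma~\ref{lem:paths}(a) makes $w$, and hence $j$,
$r$-stale at $e$. This is a contradiction.

If $s$ is borrowed, let $c$ be the last operation of $O$ on the path. By
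Lemma~\ref{lem:paths}(b), $s$ has a letter $\ell\le p$ with
$c\le\org(\ell)\le z$. If $w'$ lies on the path no later than $c$, then
Lemma~\ref{lem:paths}(a) makes $w$ $r$-stale at $c$, and hence at $z$. This
contradicts~\eqref{eq:source}. Otherwise, we can choose $\ell$ to be $r$-stale
at $e$. From $\org(j)\le w\le c\le\org(\ell)$ we get $j\le\ell$. So $j$ is
$r$-stale at $e$, again a contradiction. \qed
\end{proof}

\section{PFReach under Coherence}\label{sec:rlx}

Under \RLX, only the number of originals at each location matters. We take
$\Lambda=A$. Each write of an own session carries its own label, and all marks
are empty. The \emph{previous access} of a read is the last earlier $\rd$ or
$\wrt$ of its thread on the same location. The validity conditions are the
following.
\begin{description}
\item[(R1)] A direct read in an own session has a previous access, and this
access is in the same session.
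\item[(R2)] Let $e$ be a direct read with label $a$ in a borrowed session $s$.
Either its previous access is a read of $s$, or $e$ is immediately preceded by
a letter $a$ of $s$.
\end{description}

\begin{theorem}\label{thm:rlx}
The program reaches the target in \RLX\ if and only if the target is derivable
with the conditions \textup{(R1)} and \textup{(R2)}.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:normal} in both directions.

\smallskip\noindent$(\Rightarrow)$
Take a weakly separated execution in \RLX. Choose the reads $e_b$ as in
Lemma~\ref{lem:cccomplete}, so that the sources of direct reads are originals.

Let $e$ be a direct read in an own session $s$, with source $w$ and previous
access $e'$. Then $w\le e'<e$, so coherence gives $W(e')=w$. The session of
$e'$ overlaps $s$ and has the same value, so it is $s$. This proves (R1).

Call a direct read of a borrowed session $s$ a \emph{visit} if its previous
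access is not a read of $s$. Two visits $e_1<e_2$ of $s$ with the same label
have different sources. Indeed, the previous access $e'$ of $e_2$ lies strictly
between them. It is a write, or a read of an overlapping session with a
different value. In both cases $W(e_1)<_{\mo}W(e')\le_{\mo}W(e_2)$.

For an operation $f$, we turn the trace up to $f$ into a script $S_f$. Let $s$
be a borrowed session of this prefix, and let $e$ be its last read. Give $s$
one letter for each original of its value that happens before $e$. By the last
paragraph, there are enough letters to put a matching one immediately before
each visit. Put the others just after the $\opn$. This gives (R2).

If $f$ is the source of $e_b$, let $\sigma_b$ be the summary of $S_f$ when it
exports the session of $f$. Its letters count originals that happen before
$e_b$, so the required embedding exists. Each demand is dominated by the word
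of an own session in $S_p$, where $p$ is the last original that it counts.
Induction along $\prec$ now shows, as in Lemma~\ref{lem:cccomplete}, that the
target is derivable.

\smallskip\noindent$(\Leftarrow)$
We complete the unfolding of Section~\ref{sec:unfold}. A session uses one label
per location, so its direct reads of a location precede its relayed reads of
that location. A visit, defined as above, gets the source $\org(\ell)$, where
$\ell$ is the letter just before it. Any other direct read gets the source
$W(e')$, where $e'$ is its previous access. These sources are as required.

Fix a location $r$. We say that an access $e$ \emph{meets} the write $W(e)$.
Each access of a thread $T$ to $r$ either meets the same write as the preceding
one, or meets a write that $T$ has not met before. So $T$ linearly orders the
writes to $r$ that it meets; call this order $<_T$. Any linear order that
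extends all the $<_T$ is respected by all pairs in program order. It thus
suffices to rule out a cycle
\[
w_0<_{T_1}w_1<_{T_2}\cdots<_{T_m}w_m=w_0 .
\]
Take a shortest one. Its threads are pairwise distinct. Indeed, if
$T_i=T_j=T$ with $i<j$, then $w_{i-1}<_Tw_j$ or $w_{j-1}<_Tw_i$, and either
gives a shorter cycle. Each $w_i$ is met by two consecutive threads, so both
have a session in the family of $w_i$. Threads and families form a tree, and no
thread is repeated. Hence all the $w_i$ lie in a single family. By (E1), each
of them is a write of the own session or the last operation of a forwarder.

Every thread meets such writes in the order of the schedule. The owner meets
each of them when it is performed, or just afterwards. A borrowed session first
meets writes of the own session, in increasing order, and these were performed
before its thread started. It then meets the writes of its forwarders, and
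possibly its own last operation, as they are performed. So the cycle is
increasing in the schedule, a contradiction. \qed
\end{proof}

\section{Deciding Derivability}\label{sec:algo}

We treat the two models together. In both, a subword of $u$ is dominated by
$u$. Validity is also monotone in the following sense.
\begin{description}
\item[(M)] If every member of $U$ dominates a member of $U'$, then a script that
is valid over $U$ is valid over $U'$.
\end{description}
To see this, replace each $\sigma_b$ by a smaller summary and compose the
embeddings. For \CC, this can only remove arcs.

We distinguish three \emph{kinds} of script. A script may reach the target and
export nothing. It may export a borrowed session and end with a given label
$b$. Or it may export an own session whose word dominates a given word $u$. Let
$n$ bound the size of the slot automaton and of the alphabets. It is elementary
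in the size of the program.

\begin{lemma}\label{lem:short}
There is a monotone primitive recursive function $g$ with the following
property. Let $U$ be finite, and let $S$ be a script of one of the three kinds
that is valid over $U$. Let $N$ be the sum of $n$, the total length of $U$, and
(for the third kind) $|u|$. Then there is a script $S'$ of the same kind, valid
over $U$, such that:
\begin{itemize}
\item $S'$ has length at most $g(N)$;
\item each demand of $S'$ is a subword of a demand of $S$;
\item the summary of $S'$, if any, is a subword of the summary of $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Scripts are words over a finite alphabet, with flags for the exported session.
The sessions on one slot occupy disjoint intervals, and a plan makes at most
one choice per session and label. So a plan is described by finitely many sets
of positions. For each slot, label $b$ and summary $\sigma\in U$, we give the
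reads $e_b$ that use $\sigma$ and the images of their embeddings. An embedding
is determined by its image. The validity conditions are first-order in these
sets. Hence the valid scripts of the given kind are definable in monadic
second-order logic on words. By B\"uchi's theorem, they are recognised by an
automaton whose number of states $h$ is bounded by a primitive recursive
function of $N$.

Say that $\new(i)$ and $\opn(i)$ \emph{reset} slot $i$. A \emph{block} is the
sequence of unmarked inserted letters of a slot, from one reset to the next
reset or to the end. The demands of a script are exactly its nonempty blocks.
Let $S'$ be a shortest accepted subword of $S$ in which each block is a subword
of a block of $S$. It has the second and third properties. We bound its length
by the argument of~\cite{GMW24}.

Fix an accepting run on $S'$. For a boundary $t$ between positions, let
$\beta_i(t)$ be the part before $t$ of the current block of slot $i$. Suppose
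that $t<t'$ have the same state, and that $\beta_i(t)$ is a subword of
$\beta_i(t')$ for all $i$. Deleting the factor between $t$ and $t'$ would then
contradict minimality, so there is no such pair. The condition on $\beta_i$
holds automatically if this factor does not reset $i$.

Put $\psi_0=h$ and $\psi_{j+1}=\psi_j+h(|\Lambda|+1)^{(k+1)\psi_j}$. We claim
that a factor which resets at most $j$ different slots is shorter than
$\psi_j$. For $j=0$, a longer factor repeats a state. Now take a factor that
resets exactly $j+1$ slots. By induction, each of its subfactors of length
$\psi_j$ resets all of them. So after the first $\psi_j$ positions, the words
$\beta_i(t)$ of these slots are shorter than $\psi_j$. If the factor had length
at least $\psi_{j+1}$, two boundaries would agree on these words and on the
state. That is a forbidden pair. Hence $|S'|<\psi_{k+1}$, and this bound is
primitive recursive in $N$. \qed
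\end{proof}

For a fixed $U$, let $D(U)$ be the least set $D$ closed under (Own). It is
downward closed. A sequence of words is \emph{bad} if no word dominates an
earlier one. By the lemmas of Higman and Dickson, bad sequences are finite in
both models.

\begin{lemma}\label{lem:supply}
For finite $U$, membership in $D(U)$ is decidable.
\end{lemma}
\begin{proof}
We use a recursive search that keeps a stack of words. On input $u$, it fails
if $u$ dominates a word on the stack. Otherwise it pushes $u$, and tries all
scripts of length at most $g(N)$ that are valid over $U$ and export an own
session whose word dominates $u$. It succeeds if, for one of them, the
recursive calls on all demands succeed. It pops $u$ on return. The stack is
always a bad sequence and branching is finite, so the search terminates. It
succeeds only on members of $D(U)$.

For the converse, let the \emph{rank} of $u\in D(U)$ be the least height of a
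derivation of $u$. If $u\sqsubseteq u'$, then the rank of $u$ is at most that
of $u'$. By Lemma~\ref{lem:short}, $u$ is therefore derived by a script of
length at most $g(N)$ whose demands all have smaller rank. Along these choices,
ranks strictly decrease on the stack. So no input dominates a word on the
stack, and the search succeeds. \qed
\end{proof}

\head{Algorithm}
Start with $U=\emptyset$. Look for a $(U,D(U))$-correct script of length at
most $g(N)$ whose summary dominates no member of $U$. If there is one, add its
summary to $U$ and repeat. Otherwise, accept if and only if some
$(U,D(U))$-correct script of length at most $g(N)$ reaches the target and
exports nothing.

\begin{theorem}\label{thm:algo}
Derivability of the target is decidable. It is in $\FF_{\omega^\omega}$ for
\CC\ and in $\FF_\omega$ for \RLX.
\end{theorem}
\begin{proof}
Each round is effective by Lemma~\ref{lem:supply}. The added summaries form a
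bad sequence, so the loop ends. Throughout, $U\subseteq U^*$ and
$D(U)\subseteq D^*$. Acceptance therefore implies derivability.

For the final $U$, let $\widehat U$ be the set of summaries that dominate a
member of $U$. We show that $(\widehat U,D(U))$ is closed under both rules.
By~(M), a $(\widehat U,D(U))$-correct script is $(U,D(U))$-correct. This gives
closure under (Own). If such a script has a summary $\sigma$, then
Lemma~\ref{lem:short} gives a $(U,D(U))$-correct script of length at most
$g(N)$ whose summary is a subword of $\sigma$. That summary is in $\widehat U$,
since the loop has ended. So $\sigma\in\widehat U$, which gives closure under
(Fwd). Hence $U^*\subseteq\widehat U$ and $D^*\subseteq D(U)$. If the target is
derivable, then (M) and Lemma~\ref{lem:short} show that the algorithm accepts.

For the complexity, list at any moment the members of $U$ in order of
insertion, followed by the stack. Summaries and demands use disjoint alphabets,
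so this is a single bad sequence $u_0,u_1,\dots$. Each word has length at most
$g(N)$, where $N$ is $n$ plus the total length of the earlier words. So
$|u_t|\le G^{t+1}(n)$ for the primitive recursive function $G(N)=N+g(N)$.

We apply the length function theorems to such sequences over at most $n$
symbols. They bound the length $L$ of the sequence, and also $G^{L+1}(n)$, by
$F_\alpha(\varphi(n))$, where $F_\alpha$ is the fast-growing function. For
multiset inclusion, $\alpha=\omega$ and $\varphi$ is primitive
recursive~\cite{FFSS11,Sch16}. For the subword order, $\alpha=\omega^\omega$
and $\varphi$ is multiply recursive~\cite{SS11,Sch16}. The running time is
elementary in this bound, so the problem lies in $\FF_\alpha$. \qed
\end{proof}

Theorems~\ref{thm:cc}, \ref{thm:rlx} and~\ref{thm:algo} give the upper bounds
of Theorem~\ref{thm:main}.

\section{Hardness}\label{sec:hard}

A \emph{lossy channel machine} is a channel machine that may lose letters at
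any time. A \emph{lossy counter machine} has rules that increment, decrement or
reset a counter, and its counters may decrease at any time. Reachability of a
control state is $\FF_{\omega^\omega}$-hard for the first model~\cite{CS08} and
$\FF_\omega$-hard for the second~\cite{Sch10}.

We write a counter configuration as a word with one letter per unit of each
counter, in any order, followed by the state. Counter rules can also be applied
on the fly. An increment appends a letter, a decrement drops one occurrence of
a letter, and a reset drops all its occurrences.

\begin{theorem}\label{thm:hard}
$\PF(\CC)$ is $\FF_{\omega^\omega}$-hard and $\PF(\RLX)$ is $\FF_\omega$-hard,
already with three local registers.
\end{theorem}
\begin{proof}
We use the chain of Section~\ref{sec:ra} without links and acknowledgements.
There is a location $r_a$ for each letter or state $a$. A thread starts with
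$x:=*$, and it outputs $a$ by $r_a:=x$. To consume its first symbol $a$, it
loads $r_a$ into $y$ and checks that $y\neq0$. To consume a later symbol $a$,
it runs $\asrt(r_a=y)$. After each consumed symbol, it stores $0$ in all
locations. A thread either outputs $q_{\tt in}$, or picks a rule and applies it
on the fly. It goes to the target after it has output $q_{\tt fin}$. We use a
channel machine for \CC\ and a counter machine for \RLX.

All the symbols that a thread consumes were output by the single thread $P$
whose nonce is in $y$. Under \CC, they form a subword of the output of $P$, by
Lemma~\ref{lem:progress}. Under \RLX, two reads of one location are separated
by a write to it, so they have different sources. The consumed symbols thus
form a submultiset of the output of $P$. In both cases, a thread outputs its
state last, and only after it has consumed the state of $P$. By induction along
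$\prec$, the output of a thread that has output a state is a reachable
configuration of the lossy machine.

Conversely, given a run of the machine, use one thread for the initial
configuration and one for each step. Whenever a thread outputs a symbol that is
not lost, the next thread consumes it at once and runs until it needs another.
This execution is in \SC, and therefore in both models. \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AAAK19}
Abdulla, P.A., Arora, J., Atig, M.F., Krishna, S.N.: Verification of programs
under the release-acquire semantics. In: PLDI (2019)

\bibitem{AAFG24}
Abdulla, P.A., Atig, M.F., Furbach, F., Garg, S.: Verification under TSO with
an infinite data domain. In: TACAS (2024)

\bibitem{AANNS26}
Abdulla, P.A., Atig, M.F., Nair, A.R., Narayan Kumar, K., Saivasan, P.:
Parameterized reachability for register machines with data. arXiv:2610.08009
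(2026)

\bibitem{AAR20}
Abdulla, P.A., Atig, M.F., Rezvan, R.: Parameterized verification under TSO is
PSPACE-complete. Proc. ACM Program. Lang. 4(POPL) (2020)

\bibitem{AST18}
Abdulla, P.A., Sistla, A.P., Talupur, M.: Model checking parameterized systems.
In: Handbook of Model Checking. Springer (2018)

\bibitem{ABBM10}
Atig, M.F., Bouajjani, A., Burckhardt, S., Musuvathi, M.: On the verification
problem for weak memory models. In: POPL (2010)

\bibitem{BEGH17}
Bouajjani, A., Enea, C., Guerraoui, R., Hamza, J.: On verifying causal
consistency. In: POPL (2017)

\bibitem{BZ83}
Brand, D., Zafiropulo, P.: On communicating finite-state machines. J. ACM 30(2)
(1983)

\bibitem{CS08}
Chambart, P., Schnoebelen, P.: The ordinal recursive complexity of lossy
channel systems. In: LICS (2008)

\bibitem{CP26}
Conrado, G.K., Pavlogiannis, A.: On the decidability of verification under
release/acquire. arXiv:2604.13683 (2026)

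\bibitem{CSAP26}
Conrado, G.K., Spengler, S., Atig, M.F., Pavlogiannis, A.: A unifying
metatheorem on weak-memory robustness. arXiv:2611.22663 (2026)

\bibitem{DST13}
Delzanno, G., Sangnier, A., Traverso, R.: Parameterized verification of
broadcast networks of register automata. In: RP (2013)

\bibitem{EGM16}
Esparza, J., Ganty, P., Majumdar, R.: Parameterized verification of
asynchronous shared-memory systems. J. ACM 63(1) (2016)

\bibitem{FFSS11}
Figueira, D., Figueira, S., Schmitz, S., Schnoebelen, P.: Ackermannian and
primitive-recursive bounds with Dickson's lemma. In: LICS (2011)

\bibitem{GS92}
German, S.M., Sistla, A.P.: Reasoning about systems with many processes. J. ACM
39(3) (1992)

\bibitem{GMW24}
Guillou, L., Mascle, C., Waldburger, N.: Parameterized broadcast networks with
registers: from NP to the frontiers of decidability. In: FoSSaCS (2024)

\bibitem{Hag11}
Hague, M.: Parameterised pushdown systems with non-atomic writes. In: FSTTCS
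(2011)

\bibitem{KGMC22}
Krishna, S.N., Godbole, A., Meyer, R., Chakraborty, S.: Parameterized
verification under release acquire is PSPACE-complete. In: PODC (2022)

\bibitem{LB22}
Lahav, O., Boker, U.: What's decidable about causally consistent shared memory?
ACM Trans. Program. Lang. Syst. 44(2) (2022)

\bibitem{LGV16}
Lahav, O., Giannarakis, N., Vafeiadis, V.: Taming release-acquire consistency.
In: POPL (2016)

\bibitem{LVKHD17}
Lahav, O., Vafeiadis, V., Kang, J., Hur, C.K., Dreyer, D.: Repairing sequential
consistency in C/C++11. In: PLDI (2017)

\bibitem{Sch16}
Schmitz, S.: Complexity hierarchies beyond elementary. ACM Trans. Comput.
Theory 8(1) (2016)

\bibitem{SS11}
Schmitz, S., Schnoebelen, P.: Multiply-recursive upper bounds with Higman's
lemma. In: ICALP (2011)

\bibitem{Sch10}
Schnoebelen, P.: Revisiting Ackermann-hardness for lossy counter machines and
reset Petri nets. In: MFCS (2010)

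\end{thebibliography}
\end{document}
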